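# Monotone decomposition of BV functions: a characterization of the spaces in which it holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonicatto, Lahti and Pasqualetto proved that on an unbounded Ahlfors $q$-regular PI space with $q>1$, every $L^{q/(q-1)}$ function of finite variation is a countable sum of monotone functions, with no loss of variation. We determine exactly the metric measure spaces on which every function of finite variation has such a decomposition. They include all PI spaces, all connected finite-dimensional spaces with a local $(1,1)$-Poincaré inequality, and all $\mathsf{CD}(K,\infty)$ spaces. On PI spaces, the variation measures of our summands are mutually singular off the jump set.

## 1. Introduction

Throughout, $X$ is a complete separable metric space with a Borel measure $m$ that is finite on bounded sets, or an open subset of such a space. We assume $m(X)>0$. The total variation $|Df|$ is defined by relaxing $\int \operatorname{lip}_a u\,dm$ over locally Lipschitz functions $u$, as in [Mi, AD, BLP]. We write

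$$V(f)=|Df|(X),\qquad \dot{BV}(X)=\{f\in L^1_{\rm loc}(X):V(f)<\infty\},$$

and $P(E,\cdot)=|D1_E|$, $P(E)=P(E,X)$.

A set $E$ of finite perimeter is **indecomposable** if it has no partition into non-null sets $F,G$ with $P(E)=P(F)+P(G)$. A function $g\in\dot{BV}(X)$ is **monotone** if $\{g>t\}$ and $\{g\le t\}$ are indecomposable for a.e. $t$. A **monotone decomposition** of $f\in\dot{BV}(X)$ is a sequence $(f_n)_{n\ge0}$ of monotone functions such that

$$f=\sum_n f_n\quad\text{a.e.},\qquad V(f)=\sum_nV(f_n).$$

A **PI space** is a complete space with a doubling measure and a weak $(1,1)$-Poincaré inequality.

### Previously known results

* Bianchini and Tonon [BT] constructed monotone decompositions in $\mathbb R^d$, extending a result of Alberti, Bianchini and Crippa for Lipschitz functions; see also [BG].
* Gusev and Korobkov [GK] showed that for Sobolev functions on $\mathbb R^d$, the gradients of the summands can be taken to be concentrated on disjoint sets.
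* The best metric result known to us is that of Bonicatto, Lahti and Pasqualetto [BLP, Theorem 1.1]. If $X$ is an Ahlfors $q$-regular PI space with $q>1$ and $m(X)=\infty$, then every $f\in \dot{BV}\cap L^{q/(q-1)}$ has a monotone decomposition converging absolutely in $L^{q/(q-1)}$.
* The decomposition of *sets* of finite perimeter into indecomposable components is known in $\mathbb R^d$ [ACMM] and in PI spaces [BPR, La].

### New results

Call a non-null set of finite perimeter **dust** if it has no non-null indecomposable subset. By Lemma 2 below, $X$ contains no dust exactly when every set of finite perimeter has a countable partition into indecomposable sets whose perimeters add up.

**Theorem A.** *The following are equivalent.*

* *(a) Every $f\in\dot{BV}(X)$ has a monotone decomposition.*
* *(b) The indicator of every set of finite perimeter has a monotone decomposition.*
* *(c) $X$ is indecomposable and contains no dust.*

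*When these hold, the decomposition can be chosen so that $f_0$ is constant, each $f_n$ is bounded and of one sign, and $\sum_n|f_n|<\infty$ a.e. Moreover, there are constants $c_n$ such that*

$$P(\{f>t\},\cdot)=\sum_{n\geq 1}P(\{f_n+c_n>t\},\cdot)\ \text{ for a.e. }t,\qquad |Df|=\sum_{n\geq 1}|Df_n|. \tag{1}$$

We use the Poincaré inequality on a ball $B=B(x,r)$ in the form

$$\int_B|u-u_B|\,dm\le c_P\,r\,|Du|(\lambda B)\qquad\text{for all bounded }u\in\dot{BV}(X). \tag{P}$$

It follows by relaxation from the usual inequality for locally Lipschitz functions, after enlarging $\lambda\geq1$.

**Theorem B.** *The conditions of Theorem A hold in each of the following cases.*

* *(i) $X$ is connected and $\operatorname{supp}m=X$. Every point has an open neighbourhood $U$ of finite Hausdorff dimension such that (P) holds for all $x\in U$ and $r<r_0$. The constants $c_P,\lambda,r_0$ may depend on $U$.*
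* *(ii) $X$ is a $\mathsf{CD}(K,\infty)$ space for some $K\in\mathbb R$.*

*On every ball $B$ where (P) holds with some constant, the decomposition of Theorem A satisfies*

$$\sum_n\|f_n\|_{L^1(B)}<\infty,\qquad \operatorname{ess\,osc}_Bf_n\le\operatorname{ess\,osc}_{\lambda B}f. \tag{2}$$

Case (i) requires no doubling. It includes every PI space, bounded or not, and every connected open subset of one. Case (ii) requires neither finite dimension nor local compactness. Theorem B therefore also extends the decomposition theorem for sets in [BPR, La] to these two classes.

In PI spaces and in $\mathsf{CD}(K,\infty)$ spaces, (2) holds on all balls with a fixed $\lambda$. Hence the summands inherit continuity, Hölder continuity and Lipschitz continuity from $f$.

For the last result, set

$$f^\wedge(x)=\sup\{t:\{f>t\}\text{ has density }1\text{ at }x\},\qquad f^\vee(x)=\inf\{t:\{f>t\}\text{ has density }0\text{ at }x\},$$

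and let $J_f=\{f^\wedge<f^\vee\}$ be the jump set.

**Theorem C.** *Let $X$ be a PI space or a connected open subset of one, and let $f\in\dot{BV}(X)$. For the decomposition of Theorem A, there are pairwise disjoint Borel sets $\Omega_n\subset X\setminus J_f$ such that*

$$|Df_n|\llcorner(X\setminus J_f)=|Df|\llcorner\Omega_n\qquad(n\ge1).$$

*In particular, if $|Df|=g\,m$, then $|Df_n|=1_{\Omega_n}g\,m$.*

This extends the disjointness theorem of [GK] from $\mathbb R^d$ to PI spaces, and it also covers the Cantor part of the variation. Section 7 recovers the theorem of [BLP] and gives examples showing sharpness.

As in [BT, BG, BLP], we follow components of superlevel sets as the level varies. Those proofs fill in holes, which requires a distinguished exterior component. We instead use every component of the complement, at all levels at once. A non-crossing property then gives convergence, without an isoperimetric inequality or transfinite induction.

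## 2. Separators

Fix a probability measure $\mu$ with the same null sets as $m$. In Sections 2–4, subsets of $X$ are taken modulo null sets. Two sets *meet* if their intersection is non-null.

We use the following standard facts [Mi, AD]; see also [BLP, §2.1].

* The measure $|Df|$ is subadditive and absolutely homogeneous in $f$, and vanishes for constants. In particular, $P(E,\cdot)=P(E^c,\cdot)$.
* Perimeter is submodular: $P(A\cap B)+P(A\cup B)\le P(A)+P(B)$.
* Perimeter is lower semicontinuous under a.e. convergence of indicators.
* The coarea formula holds: $|Df|=\int_{\mathbb R}P(\{f>t\},\cdot)\,dt$.

By coarea, truncation does not increase $V$. By coarea and Fatou's lemma, $V$ is lower semicontinuous under a.e. convergence. Note also that $X$ is indecomposable if and only if $P(E)=0$ forces $E=\varnothing$ or $E=X$.

**Lemma 1.** *Let $f,f_n\in\dot{BV}(X)$ satisfy $f=\sum f_n$ a.e. and $V(f)=\sum V(f_n)$. Then $|Df|=\sum|Df_n|$, and $V(f)=V(f_n)+V(f-f_n)$ for every $n$.*

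*Proof.* For each finite index set $I$, lower semicontinuity gives

$$V\Big(f-\sum_{n\in I}f_n\Big)\le\sum_{n\notin I}V(f_n).$$

Taking $I=\{n\}$ proves the second claim. Letting $I$ exhaust the indices gives $|Df|\le\sum|Df_n|$, and these two measures have the same finite mass. ∎

For $P(E)<\infty$, the **separators** of $E$ are the members of

$$\Sigma(E)=\{F\subset E:P(E)=P(F)+P(E\setminus F)\}.$$

Using this family to find components goes back to Kirchheim; see [BPR]. Part (a) of the next lemma appears in [La] for proper spaces. The short proof below is a standard argument for submodular functions.

**Lemma 2.** *Let $P(E)<\infty$.*

* *(a) If $F\in\Sigma(E)$ and $A\subset E$ has finite perimeter, then $A\cap F\in\Sigma(A)$.*
* *(b) If $F\in\Sigma(E)$, then $\Sigma(F)\subset\Sigma(E)$.*
* *(c) $\Sigma(E)$ is a $\sigma$-algebra on $E$, and $F\mapsto P(F,\cdot)$ is countably additive on it.*
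* *(d) The atoms of $\Sigma(E)$, called the **components** of $E$, are exactly the non-null indecomposable separators. Every non-null indecomposable subset of $E$ lies in a component.*

*Proof.* (a) Submodularity gives

$$P(A\cap F)+P(A\cup F)\le P(A)+P(F),$$
$$P(A\setminus F)+P(E)\le P(A\cup F)+P(E\setminus F).$$

Adding these yields $P(A\cap F)+P(A\setminus F)\le P(A)$. The reverse inequality always holds.

(b) For $H\in\Sigma(F)$,

$$P(E)=P(H)+P(F\setminus H)+P(E\setminus F)\ge P(H)+P(E\setminus H).$$

(c) The family is closed under complements in $E$. It is closed under finite intersections by (a) and (b), and under monotone limits by lower semicontinuity. So it is a $\sigma$-algebra.

By (a), $P$ is finitely additive on it, and hence monotone on it. For disjoint separators $F_i$ we therefore have $\sum P(F_i)\le P(\bigcup F_i)$. Lower semicontinuity gives the reverse inequality, and Lemma 1 gives equality of measures.

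(d) The first assertion follows from (a) and (b). Let $A\subset E$ be non-null and indecomposable. By (a), each separator contains $A$ or is disjoint from it. The separators containing $A$ are closed under countable intersections, so minimizing $\mu$ produces a least one. This least separator is an atom. ∎

There are at most countably many components, and what remains of $E$ after removing them is null or dust. If $X$ contains no dust, it follows that

$$E=\bigsqcup_C C,\qquad P(E,\cdot)=\sum_CP(C,\cdot), \tag{3}$$

where $C$ runs over the components of $E$.

If $E$ is dust, then $\mu$ is non-atomic on $\Sigma(E)$. For every $N$, we can then partition $E$ into $N$ separators of equal $\mu$-measure. Any non-null subset of dust with finite perimeter is again dust.

The next lemma is a variant of a result in [La].

**Lemma 3.** *Let $X$ be indecomposable, let $C$ be non-null and indecomposable, and let $G\in\Sigma(C^c)$. Then $G^c$ is indecomposable.*

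*Proof.* Suppose $G^c=A\sqcup B$ with $P(G)=P(A)+P(B)$. By Lemma 2(a), we may assume $C\subset A$. Then $B\cup G\subset C^c$, so the same lemma gives

$$P(A)=P(B\cup G)=P(B)+P(G).$$

Thus $P(B)=0$. Since $B\ne X$, it is null. ∎

## 3. Construction of the decomposition

We prove that (c) implies (a), together with the additional assertions of Theorem A. Let $f\in\dot{BV}(X)$. Constants are monotone because $X$ is indecomposable, so we may assume $f$ is nonconstant.

Put $E_t=\{f>t\}$ and $D=\{t:P(E_t)<\infty\}$. The set $D$ is Borel and has full measure. Fix a countable set $Q\subset D$ that is dense in $\mathbb R$.

A **cut at level $t\in D$** is a pair $(C,G)$, where $C$ is a component of $E_t$ and $G$ is a component of $C^c$. Both $G$ and $G^c$ are non-null and indecomposable, by Lemma 3. Applying (3) twice gives

$$P(E_t,\cdot)=\sum_CP(C,\cdot),\qquad P(C,\cdot)=\sum_GP(G,\cdot). \tag{4}$$

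It also gives, for a.e. $(x,y)$,

$$1_{E_t}(x)-1_{E_t}(y)=\sum_C\sum_G\big(1_{G^c}(x)-1_{G^c}(y)\big). \tag{5}$$

**Step 1. Covering the cuts by arcs.** Choose $s<r$ in $Q$ and a component $C_r$ of $E_r$. For $t\in D$ with $t\le r$, let $C(t)$ be the component of $E_t$ containing $C_r$. Next choose a component $G_s$ of $C(s)^c$, if there is one. For $t\in D\cap(s,r)$, let $G(t)$ be the component of $C(t)^c$ containing $G_s$.

We call the map $t\mapsto(C(t),G(t))$ on $D\cap(s,r)$ an **arc**. By Lemma 2(d), $C(t)$ decreases and $G(t)$ increases with $t$. There are countably many arcs.

Exclude the discontinuity points of the countably many monotone functions $t\mapsto\mu(C(t))$. This removes countably many levels. We claim that every cut $(C,G)$ at a remaining level $t\in D$ lies on an arc.

Since $E_r\uparrow E_t$ as $r\downarrow t$, the set $C$ meets a component $C_r$ of $E_r$ for some $r\in Q$ with $r>t$. For this choice, $C(t)=C$. By continuity, $\mu(C(s)\setminus C)\to0$ as $s\uparrow t$. Hence, for some $s\in Q$ with $s<t$, the set $G$ meets $C(s)^c$, and so meets one of its components $G_s$. For this choice, $G(t)=G$, proving the claim.

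**Step 2. Removing repetitions.** Suppose two arcs agree at levels $t_1<t_2$, and let $t\in D\cap(t_1,t_2)$. Their first entries at $t$ agree, because both contain $C(t_2)$. Their second entries then agree, because both contain $G(t_1)$. Thus the set where two arcs agree is the intersection of $D$ with an interval.

Enumerate the arcs. From the parameter interval of each, delete the finitely many intervals on which it agrees with an earlier arc. Keep the nonempty interiors of the remaining intervals.

This gives countably many bounded open intervals $I_n=(\alpha_n,\beta_n)$, indexed by $n\ge1$, and restricted arcs $(C_n(t),G_n(t))$ for $t\in D\cap I_n$. They have the following property.

> $(*)$ For all but countably many $t\in D$, each cut at level $t$ equals $(C_n(t),G_n(t))$ for exactly one $n$ with $t\in I_n$.

Subdividing each $I_n$ at finitely many points preserves $(*)$.

**Step 3. Cuts do not cross.** For any two cuts $(C,G)$ and $(C',G')$, at least one of the sets

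$$G\cap G',\qquad G\cap G'^c,\qquad G^c\cap G',\qquad G^c\cap G'^c \tag{6}$$

is null.

To see this, assume by symmetry that their levels satisfy $t\le t'$. Then $C'\subset C$ or $C'\subset C^c$. In the first case, $C'$ is disjoint from $G$. In the second, it is contained in $G$ or disjoint from it, by Lemma 2(a). So one of $G,G^c$ is an indecomposable subset of $C'^c$. That set is contained in $G'$ or disjoint from it, as required.

Fix one cut $(C',G')$; it exists because $f$ is nonconstant. With $G=G_n(t)$, each of the four sets in (6) is null on an initial or final segment of $D\cap I_n$. After subdividing and relabelling, we may therefore assume that each $n$ has an associated set $W_n\in\{G',G'^c\}$ such that

$$W_n\subset G_n(t)\ \text{ for all }t\in D\cap I_n,\qquad\text{or}\qquad W_n\subset G_n(t)^c\ \text{ for all }t\in D\cap I_n. \tag{7}$$

Let $D_*\subset D$ be obtained by deleting the exceptional levels in $(*)$, the endpoints of all the $I_n$, and the discontinuity points of all the functions $\mu(C_n(\cdot))$ and $\mu(G_n(\cdot))$. The set $D\setminus D_*$ is countable.

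**Step 4. The summands.** Choose Borel representatives of the sets $G_n(q)$ for $q\in Q\cap I_n$, and define

$$u_n(x)=\sup\big(\{\alpha_n\}\cup\{q\in Q\cap I_n:x\notin G_n(q)\}\big).$$

Then $\alpha_n\le u_n\le\beta_n$. For $t\in D_*\cap I_n$,

$$\{u_n>t\}=\bigcup_{q\in Q\cap I_n,\ q>t}G_n(q)^c=G_n(t)^c. \tag{8}$$

By (4) and $(*)$, we have $P(E_t,\cdot)=\sum_nP(\{u_n>t\},\cdot)$ for $t\in D_*$. Integrating in $t$ gives $|Df|=\sum_n|Du_n|$. Each $u_n$ is monotone, by (8) and the indecomposability of $X$.

By (7), $u_n$ equals a constant $c_n\in\{\alpha_n,\beta_n\}$ a.e. on $W_n$. Put $f_n=u_n-c_n$. This function is monotone, bounded, of one sign, and zero on $W_n$. The identities (1) hold.

**Step 5. Absolute convergence.** Fix $W\in\{G',G'^c\}$ and let

$$h=\sum_{n:\,W_n=W}|f_n|.$$

Subadditivity, truncation and lower semicontinuity give $V(\min\{h,k\})\le V(f)$ for every $k>0$. Since $k^{-1}\min\{h,k\}\to1_{\{h=\infty\}}$ as $k\to\infty$, we obtain $P(\{h=\infty\})=0$.

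Now $h=0$ on the non-null set $W$, and $X$ is indecomposable. So $\{h=\infty\}$ is null. Applying this to both choices of $W$ gives $\sum_n|f_n|<\infty$ a.e.

**Step 6. Identifying the sum.** Put $\delta_n(t,x,y)=1_{\{u_n>t\}}(x)-1_{\{u_n>t\}}(y)$. For a.e. $(x,y)$,

$$\int_{\mathbb R}\sum_n|\delta_n(t,x,y)|\,dt=\sum_n|f_n(x)-f_n(y)|<\infty.$$

By $(*)$, (8) and Fubini's theorem, the iterated sum in (5) is therefore absolutely convergent and equal to $\sum_n\delta_n$ for a.e. $(t,x,y)$. Integrating in $t$ yields

$$f(x)-f(y)=\sum_{n\ge1}\big(f_n(x)-f_n(y)\big)\quad\text{for a.e. }(x,y).$$

Thus $f_0=f-\sum_{n\ge1}f_n$ is constant. If there are only finitely many summands, complete the sequence with zeros. ∎

## 4. Necessity

Clearly (a) implies (b), so it remains to prove that (b) implies (c). The indicator of a dust set can have a monotone decomposition. We will show that, in that case, the indicator of a suitable subset has none.

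**Lemma 4.** *Let $P(F)<\infty$, and suppose $V(g)+V(1_F-g)=P(F)$. For a.e. $t$, the sets $T=\{g\le t\}$ and $A=F\setminus T$ satisfy*

$$A\in\Sigma(F),\qquad T\in\Sigma(A^c).$$

*Proof.* Fix $k\in\mathbb Z$ and put $h=\min\{(g-k)^+,1\}$. Coarea gives $V(g)=V(h)+V(g-h)$. The triangle inequality then gives $V(h)+V(1_F-h)\le P(F)$.

The function $1_F-h$ is nonnegative on $F$ and nonpositive on $F^c$. Writing $S_t=\{g>t\}$ and applying coarea again, we get

$$\int_k^{k+1}\big[P(S_t)+P(F\setminus S_t)+P(S_t\setminus F)\big]\,dt\le P(F).$$

On the other hand, $F=A\sqcup(F\setminus S_t)$ and $A^c=T\sqcup(S_t\setminus F)$. Hence

$$P(F)\le P(A)+P(F\setminus S_t),\qquad P(A)\le P(S_t)+P(S_t\setminus F).$$

Both inequalities must therefore be equalities for a.e. $t\in(k,k+1)$. These equalities are the two assertions. ∎

**Lemma 5.** *Let $P(F)<\infty$ and $G\in\Sigma(F^c)$, with $P(G)>0$. The family*

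$$\mathcal N=\{A\in\Sigma(F):G\in\Sigma(A^c)\}$$

*has a least element $N(F,G)$, and this element is non-null.*

*Proof.* A set $A\in\Sigma(F)$ belongs to $\mathcal N$ exactly when

$$P(G\cup A)\le P(A)-P(G), \tag{9}$$

and then equality holds. In particular, $F\in\mathcal N$ and $\varnothing\notin\mathcal N$.

Let $A_1,A_2\in\mathcal N$. By Lemma 2(a), $A_1\cup A_2\in\mathcal N$. Submodularity and the additivity of $P$ on $\Sigma(F)$ give

$$\begin{aligned}
P(G\cup(A_1\cap A_2))&\le P(G\cup A_1)+P(G\cup A_2)-P(G\cup A_1\cup A_2)\\
&=P(A_1)+P(A_2)-P(A_1\cup A_2)-P(G)\\
&=P(A_1\cap A_2)-P(G).
\end{aligned}$$

So $A_1\cap A_2\in\mathcal N$. Inequality (9) passes to decreasing limits, by lower semicontinuity and Lemma 2(c). Thus $\mathcal N$ is closed under countable intersections, and minimizing $\mu$ gives its least element. ∎

*Proof that (b) implies (c).* By (b), there exists a monotone function $g$. If $X$ had a nontrivial separator, then $\{g>t\}$ would meet both it and its complement for all sufficiently negative $t$. By Lemma 2(a), this contradicts monotonicity. Hence $X$ is indecomposable.

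Suppose that $E$ is dust.

**Step 1. Passing to a minimal dust set.** Since $X$ is indecomposable, $E\ne X$. A monotone decomposition of $1_E$ thus has a nonconstant term. Apply Lemmas 1 and 4 to this term at a suitable level. We obtain an indecomposable set $G\ne\varnothing,X$ and a set $A_0\in\Sigma(E)$ with $G\in\Sigma(A_0^c)$.

Put $F=N(A_0,G)$. Then $F$ is dust, $G$ is a component of $F^c$, and $N(F,G)=F$. We claim that

$$A\in\Sigma(F),\quad T\in\Sigma(A^c),\quad T\cap G=\varnothing\quad\Longrightarrow\quad T\cap F=\varnothing. \tag{10}$$

Indeed, by Lemma 2, the set $H=T\cap F$ belongs to $\Sigma(F\setminus A)\subset\Sigma(F)$. Let

$$W=(F\setminus H)^c=F^c\cup T\subset A^c.$$

By Lemma 2(a), $T\in\Sigma(W)$, so $W\setminus T\in\Sigma(W)$. Since $G\subset W\setminus T\subset F^c$, we also have $G\in\Sigma(W\setminus T)\subset\Sigma(W)$. Thus $F=N(F,G)\subset F\setminus H$. This proves (10).

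**Step 2. Choosing a subset.** Let $G_j$ be the countably many components of $F^c$. Each has positive perimeter, since $X$ is indecomposable. As $\Sigma(F)$ is non-atomic, we can choose non-null sets $H_j\in\Sigma(F)$ with

$$H_j\subset N(F,G_j),\qquad\sum_j\mu(H_j)<\mu(F).$$

Then $F'=F\setminus\bigcup_jH_j$ is a non-null separator of $F$ that contains none of the sets $N(F,G_j)$.

**Step 3. The contradiction.** Let $1_{F'}=\sum f_n$ be a monotone decomposition. Consider a nonconstant term $f_n$. For a.e. $t$ between its essential infimum and essential supremum, the set $T=\{f_n\le t\}$ is non-null and indecomposable. By Lemmas 1 and 4, it also satisfies

$$A:=F'\setminus T\in\Sigma(F')\subset\Sigma(F),\qquad T\in\Sigma(A^c).$$

Since $G$ is an indecomposable subset of $A^c$, either $G\subset T$ or $G\cap T=\varnothing$.

In the second case, (10) gives $T\subset F^c$. Then $T$ is a non-null indecomposable separator of $F^c$, so $T=G_j$ for some $j$. This implies $N(F,G_j)\subset A\subset F'$, contrary to Step 2.

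Therefore $G\subset\{f_n\le t\}$ for a.e. such $t$. It follows that $a_n=\operatorname{ess\,inf}f_n$ is finite and that $f_n=a_n$ a.e. on $G$. The same is trivially true for constant terms.

Evaluating the series on $G$ gives $\sum a_n=0$. Hence

$$1_{F'}=\sum_n(f_n-a_n),\qquad f_n-a_n\ge0.$$

Every term of this series vanishes outside $F'$, and some term is nonzero. That term has a non-null indecomposable superlevel set contained in $F'$. This is impossible because $F'$ is dust. Theorem A is proved. ∎

## 5. Proof of Theorem B

### 5.1. Finite-dimensional spaces with a Poincaré inequality

Assume (i). If $P(E)=0$, then (P) shows that $1_E$ is a.e. constant near each point. Connectedness and full support imply that it is a.e. constant on $X$. So $X$ is indecomposable.

Suppose $E$ is dust. By separability, there is a bounded set $U$ as in (i) with $m(E\cap U)>0$. Put $\sigma=m\llcorner(E\cap U)$ and $\nu=P(E,\cdot)$.

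Let $B=B(x,r)$ with $x\in U$ and $r<r_0$. Since $\Sigma(E)$ is non-atomic, we can partition $E$ into finitely many separators $F_i$ with $m(F_i\cap B)\le m(B)/2$. For these sets,

$$m(F_i\cap B)\le\int_B|1_{F_i}-(1_{F_i})_B|\,dm\le c_P\,r\,P(F_i,\lambda B).$$

Summing and using Lemma 2(c), we obtain

$$\sigma(B(x,r))\le c_P\,r\,\nu(B(x,\lambda r)). \tag{11}$$

Fix $s>\dim_HU$ and put $\Lambda=5\lambda$. Let $A$ be the set of $x\in U$ such that

$$\sigma(B(x,\Lambda r))\le\Lambda^s\sigma(B(x,r))$$

for arbitrarily small $r$. Given $0<\delta<r_0$, choose such a radius below $\delta$ at each point of $A$. The $5r$-covering lemma gives countably many disjoint balls $B(x_i,\lambda r_i)$ such that the balls $B(x_i,\Lambda r_i)$ cover $A$. By (11),

$$\sum_i\sigma(B(x_i,\Lambda r_i))\le\Lambda^sc_P\,\delta\,\nu(X).$$

Letting $\delta\to0$ shows that $A$ is $\sigma$-null.

If $x\in U\setminus A$, then $\sigma(B(x,r))\le\Lambda^{-s}\sigma(B(x,\Lambda r))$ for all small $r$. Iterating, and using that $\sigma$ is finite, we see that $x$ belongs to one of the sets

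$$Y_k=\{y\in U:\sigma(B(y,r))\le kr^s\text{ for all }r>0\},\qquad k\in\mathbb N.$$

Since $\mathcal H^s(U)=0$, each $Y_k$ can be covered by balls centred in $Y_k$ with $\sum r_i^s$ arbitrarily small. So each $Y_k$ is $\sigma$-null. We conclude that $\sigma(U)=0$, a contradiction.

### 5.2. $\mathsf{CD}(K,\infty)$ spaces

Here $X$ is complete and geodesic, and $m$ has full support. Write $\operatorname{Ent}(\rho m)=\int\rho\log\rho\,dm$.

The $\mathsf{CD}(K,\infty)$ condition [St] concerns probability measures $\nu_0,\nu_1$ with finite entropy and finite second moment. It provides an optimal plan $\pi$ on constant-speed geodesics $\gamma:[0,1]\to X$, joining $\nu_0$ to $\nu_1$, whose time marginals satisfy

$$\operatorname{Ent}(\nu_t)\le(1-t)\operatorname{Ent}(\nu_0)+t\operatorname{Ent}(\nu_1)-\frac K2t(1-t)\int d(\gamma_0,\gamma_1)^2\,d\pi. \tag{12}$$

Fix $o\in X$ and put $\varrho=d(\cdot,o)$. We use three known results.

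1. For some $c>0$, the integral $Z=\int e^{-c\varrho^2}dm$ is finite. This follows from the volume bound in [St, Theorem 4.24].
2. For continuous $u$ with upper gradient $g$, and every ball $B$ of radius $r$, one has $\int_B|u-u_B|\,dm\le8re^{K^-r^2/3}\int_{2B}g\,dm$ [Ra, Theorem 1.2].
3. On a complete space, each $v\in L^1$ with $V(v)<\infty$ is an $L^1_{\rm loc}$ limit of bounded Lipschitz functions $v_k$ with $\int\operatorname{lip}_av_k\,dm\to V(v)$. This is due to Di Marino; see [PS, Proposition 3.5].

The second result gives (P) on every ball, with a constant depending on the radius. As in §5.1, $X$ is indecomposable. To exclude dust, we use an $L^1$ version of the HWI argument of Otto and Villani [OV].

Take $\mu=Z^{-1}e^{-c\varrho^2}m$. Let $u\ge0$ be Lipschitz, supported in $B(o,R)$, with $\int u\,d\mu=1$. For $0<\varepsilon<1$, set

$$h=(1-\varepsilon)u+\varepsilon,\qquad\nu_0=h\mu,\qquad\varphi=\log h-c\varrho^2-\log Z.$$

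Thus $\nu_0=e^\varphi m$. Let $\nu_1$ be the normalized restriction of $m$ to $B(o,1)$, and take $\pi$ as in (12). For $\pi$-a.e. $\gamma$,

$$\ell(\gamma):=d(\gamma_0,\gamma_1)\le1+\varrho(\gamma_0).$$

Jensen's inequality gives $\operatorname{Ent}(\nu_t)\ge\int\varphi\,d\nu_t$, with equality at $t=0$. So (12) implies

$$\operatorname{Ent}(\nu_0)-\operatorname{Ent}(\nu_1)-\frac{K^-}2\int\ell^2\,d\pi\le\int\frac{\varphi(\gamma_0)-\varphi(\gamma_t)}t\,d\pi.$$

We have $\varrho(\gamma_t)^2-\varrho(\gamma_0)^2\le3t(1+\varrho(\gamma_0))^2$. The function $\log h$ is Lipschitz, so its difference quotients along $\gamma$ are dominated by a multiple of $\ell$. Their upper limit as $t\downarrow0$ is at most $\ell\,(\operatorname{lip}_ah/h)(\gamma_0)$. The reverse Fatou lemma now yields

$$\int h\log h\,d\mu\le\int(1+\varrho)\operatorname{lip}_ah\,d\mu+M\int(1+\varrho)^2h\,d\mu,$$

where $M$ is independent of $u$ and $\varepsilon$.

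Let $\varepsilon\downarrow0$ and use homogeneity. For every nonzero Lipschitz $u\ge0$ supported in $B(o,R)$, we get

$$\int u\log\frac{u}{\int u\,d\mu}\,d\mu\le M_R\Big(\int\operatorname{lip}_au\,dm+\int u\,d\mu\Big), \tag{13}$$

with $M_R$ independent of $u$.

Let $A\subset B(o,R-1)$ be non-null and of finite perimeter. Approximate $1_A$ by the third result above, and truncate so that $0\le v_k\le1$. Let $\eta:X\to[0,1]$ be a Lipschitz cutoff supported in $B(o,R)$ and equal to $1$ near $\overline{B(o,R-1)}$. Then

$$\int\operatorname{lip}_a(\eta v_k)\,dm\le\int\operatorname{lip}_av_k\,dm+\operatorname{Lip}(\eta)\int_{B(o,R)\setminus A}v_k\,dm\longrightarrow P(A).$$

Applying (13) to $\eta v_k$ and passing to the limit gives

$$\mu(A)\log\frac1{\mu(A)}\le M_R\big(P(A)+\mu(A)\big). \tag{14}$$

Suppose $E$ is dust. By coarea, almost every ball centred at $o$ has finite perimeter. Intersecting $E$ with such a ball, we may assume $E\subset B(o,R-1)$ for some $R$. Partition $E$ into $N$ separators of equal $\mu$-measure and sum (14) over them. This gives

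$$\mu(E)\log\frac N{\mu(E)}\le M_R\big(P(E)+\mu(E)\big),$$

which is false for large $N$.

### 5.3. The estimates (2)

Suppose (P) holds on $B$, and let $a_n=(f_n)_B$. By (1), $\sum\|f_n-a_n\|_{L^1(B)}<\infty$. At a.e. point of $B$, both $\sum|f_n-a_n|$ and $\sum|f_n|$ are therefore finite. Hence $\sum|a_n|<\infty$, and so $\sum\|f_n\|_{L^1(B)}<\infty$.

For the oscillation estimate, recall that $u_n=f_n+c_n$. For a.e. $t$ between the essential infimum and supremum of $u_n$ on $B$, inequality (P) gives $P(\{u_n>t\},\lambda B)>0$. By (1), $P(E_t,\lambda B)>0$. Thus $t$ lies between the essential infimum and supremum of $f$ on $\lambda B$. This proves (2). ∎

## 6. Proof of Theorem C

Let $\partial^*E$ be the set of points where both $E$ and $E^c$ have positive upper density. Let $\mathcal H$ be the codimension-one Hausdorff measure.

We use Ambrosio's representation theorem [Am, Theorem 5.3], as stated for open subsets of PI spaces in [La, §2]. If $P(E)<\infty$, then $P(E,\cdot)$ is bounded above and below on $X$ by positive multiples of $\mathcal H\llcorner\partial^*E$.

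Keep the notation of Section 3. For $t\in D\cap I_n$, (4) gives

$$P(G_n(t),\cdot)\le P(C_n(t),\cdot)\le P(E_t,\cdot). \tag{15}$$

Consequently, the set

$$N=\bigcup_n\ \bigcup_{q\in Q\cap I_n}\big(\partial^*C_n(q)\cup\partial^*G_n(q)\big)\setminus\partial^*E_q$$

is $\mathcal H$-null.

Define $\Omega_n$ to be the set of $x\in X\setminus J_f$ such that, with $t=f^\vee(x)$:

* $t\in D_*\cap I_n$;
* $C_n(q)$ has density $1$ at $x$ for every $q\in Q\cap I_n$ with $q<t$;
* $G_n(q)$ has density $1$ at $x$ for every $q\in Q\cap I_n$ with $q>t$.

These sets are Borel. For any zero terms appended to the sequence, put $\Omega_n=\varnothing$.

**Concentration.** Fix $t\in D_*\cap I_n$. By (15), $P(G_n(t),\cdot)$-a.e. point $x$ belongs to

$$\big(\partial^*G_n(t)\cap\partial^*C_n(t)\cap\partial^*E_t\big)\setminus N.$$

Suppose such a point is not in $J_f$. Then $f^\wedge(x)=f^\vee(x)=t$, so $x\notin\partial^*E_q$ for $q\ne t$. Since $x\notin N$, each of $C_n(q)$ and $G_n(q)$ has density $0$ or $1$ at $x$, for every $q\in Q\cap I_n$ with $q\neq t$.

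If $q<t$, then $C_n(q)\supset C_n(t)$ has positive upper density at $x$, and hence density $1$. If $q>t$, the same holds for $G_n(q)\supset G_n(t)$. Thus $x\in\Omega_n$. Integrating in $t$ and using (8) gives

$$|Df_n|\big(X\setminus(J_f\cup\Omega_n)\big)=0. \tag{16}$$

**Disjointness.** Let $x\in\Omega_n\cap\Omega_k$ and put $t=f^\vee(x)$. Below, $q$ ranges over $Q\cap I_n\cap I_k$.

For $q<t$, the components $C_n(q)$ and $C_k(q)$ of $E_q$ have a common density point, so they coincide. Since $t\in D_*$, letting $q\uparrow t$ gives $C_n(t)=C_k(t)$. Call this set $C$.

For $q>t$ close to $t$, the subsets $C_n(q)$ and $C_k(q)$ of $C$ each have $\mu$-measure greater than $\mu(C)/2$. They therefore meet, and so coincide. Then $G_n(q)$ and $G_k(q)$ are components of the same set with a common density point, so they coincide too. Letting $q\downarrow t$ gives $G_n(t)=G_k(t)$. By $(*)$, $n=k$.

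Disjointness, (16) and (1) now give

$$|Df|\llcorner\Omega_n=|Df_n|\llcorner\Omega_n=|Df_n|\llcorner(X\setminus J_f).$$

The last assertion of the theorem follows because $m(J_f)=0$, by Lebesgue's differentiation theorem. ∎

## 7. Comparison and sharpness

**Recovering [BLP, Theorem 1.1].** Assume the hypotheses of that theorem and put $p=q/(q-1)$. The embedding theorem in [BLP, §2.3] provides constants $a_n$ with $\|f_n-a_n\|_p\le M\,V(f_n)$, where $M$ depends only on $X$.

The monotone functions $f_n-a_n$ thus form a series converging absolutely in $L^p$ and a.e. Its sum differs from $f$ by a constant. That constant belongs to $L^p$, so it is zero because $m(X)=\infty$.

In general PI spaces, global integrability of the summands cannot be required. On $\mathbb R$, monotone functions in the present sense are monotone in the usual sense. No nonconstant one belongs to $L^p$ with $p<\infty$.

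**The two conditions in Theorem A(c) are independent.** A union of two disjoint compact intervals has no dust but is decomposable. For the other direction, let $S\subset[0,1]$ be a Cantor set of positive length, and take

$$X=([0,1]\times[-1,0])\cup(S\times[0,1]),$$

with Euclidean distance and area measure.

The Poincaré inequality on the square and integration along vertical segments give $\int_X|u-u_X|\,dm\le M\,V(u)$ for bounded $u$. So $X$ is indecomposable.

The set $E=S\times(1/2,1]$ has finite perimeter. For $a\notin S$, the set $E\cap\{x_1<a\}$ is a separator, since it lies at positive distance from the rest of $E$. An indecomposable subset of $E$ must lie on one side of every such line $\{x_1=a\}$, and is therefore null. Thus $E$ is dust, and monotone decomposition fails on $X$ despite a global Poincaré inequality.

**The exponent in (P) cannot be increased.** The carpet in [BPR, Example 2.16] is Ahlfors $2$-regular and supports a $(1,p)$-Poincaré inequality for every $p>1$. The decomposition theorem for sets fails there. By Theorem A, so does monotone decomposition.

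**The jump set must be excluded in Theorem C.** Let $X$ be four unit segments joined at a point $o$, with path distance and length measure. This is a PI space. One leg has perimeter measure $\delta_o$, and a union $E$ of two legs has perimeter measure $2\delta_o$ [BPR, Example 1.27].

Thus $1_E$ is not monotone, and every monotone decomposition of it has at least two nonconstant terms. By Lemma 1, their variation measures are positive multiples of $\delta_o$, so they are not mutually singular.
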